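\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Approximating $k$-Center under Arbitrary Constraints\\on Cluster Sizes and Compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Approximation algorithms for $k$-center are known under capacities, lower bounds, and parity constraints, and each relies on the particular form of its constraint. We remove all assumptions on the form. Clients have one of $q$ colors, and every facility has its own arbitrary list of allowed color counts. These lists and the bound $k$ must be respected exactly. The \emph{spread} $\Gamma$ is the largest ratio between two allowed counts of the same color in nonempty clusters.

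We give a deterministic $O(q\Gamma)$-approximation algorithm that runs in quasi-polynomial time for fixed $q$. In particular, when all allowed cluster sizes are within a constant factor of each other, \emph{every} size constraint admits a constant ratio. The dependence on the spread is optimal: with two colors, a ratio below $\Gamma/36$ is NP-hard. For a single color we also give a polynomial-time $O(\log^4 n)$-approximation algorithm with no assumption on the spread.

The main tool is an absorption lemma. It replaces an exact subset-sum equation by logarithmically many linear equations that only need to hold approximately. The remaining error is repaired at polylogarithmically many facilities, chosen so that the repair can be routed with low congestion. In an appendix, we give a linear programming relaxation with constant integrality gap for facility location with general parity constraints, answering a question of Kim, Shin, and An.
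\end{abstract}

\noindent{\small\textbf{Keywords:} $k$-center problem, approximation algorithms, cluster-size constraints, parity constraints, additive combinatorics}

\section{Introduction}

Many clustering problems restrict how many clients a center may serve, and for $k$-center these restrictions have been treated one at a time. Cygan, Hajiaghayi, and Khuller~\cite{CHK} gave a constant ratio for non-uniform capacities, which An et al.~\cite{An} improved to 9. Ahmadian and Swamy~\cite{AS} handled non-uniform lower bounds. Ding et al.~\cite{DHHL} and R\"osner and Schmidt~\cite{RS} combined capacities with a \emph{uniform} lower bound. Kim, Shin, and An~\cite{KSA} let every center prescribe the parity of its cluster size and obtained a 6-approximation. Fair clustering~\cite{CKLV} restricts the number of clients of each color, and the algorithms of~\cite{Bera,Bercea} for general bounds on the proportions allow an additive violation. For several of these families, optimal ratios are known in time exponential in $k$~\cite{GJ}.

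Capacities and parity have little in common, yet both admit constant ratios. This suggests asking whether the form of the constraint matters at all. We study the \emph{composition-constrained $k$-center problem}, in which clients have $q$ colors and each facility has an arbitrary list of allowed vectors of color counts. Already for $q=1$, this includes non-uniform two-sided bounds, prescribed exact sizes, congruences with arbitrary facility-dependent moduli, and all their combinations. We are not aware of an earlier polynomial- or quasi-polynomial-time guarantee even for two-sided bounds in which both sides are non-uniform.

Our main result is that the ratio can be bounded in terms of the \emph{spread} $\Gamma$ of the allowed counts, whatever their arithmetic structure.

\begin{theorem}\label{thm:main}
The composition-constrained $k$-center problem has a deterministic $O(q\Gamma)$-approximation algorithm with running time $n^{(q\log n)^{O(1)}}$.
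\end{theorem}

\noindent For example, suppose that all allowed cluster sizes lie between half and twice a common value. Then the ratio is an absolute constant, however large that value is and whichever sizes each facility forbids. The linear dependence on $\Gamma$ cannot be improved unless NP has quasi-polynomial-time algorithms.

\begin{theorem}\label{thm:hard}
For $q=2$ and every $\Gamma$ divisible by 6, it is NP-hard to approximate the problem within a factor less than $\Gamma/36$.
\end{theorem}

\noindent Constraints on sizes alone escape this lower bound.

\begin{theorem}\label{thm:one}
For $q=1$ and arbitrary spread, the problem has a polynomial-time $O(\log^4 n)$-approximation algorithm.
\end{theorem}

The difficulty is that the cluster sizes must add up to the number of clients exactly. Rounding a linear program (LP) leaves an error of about one cluster. Chains of reassignments, as in~\cite{CHK,KSA}, can move this error anywhere in a connected instance, but they cannot remove it. Under parity constraints it is removed by opening or closing a center or two. Under arbitrary lists, removing it is a subset-sum problem. General proximity bounds for integer programs~\cite{EW} allow a number of changed facilities that is polynomial in the cluster sizes. Even a few changes can be too many, since they may all have to be routed through the same narrow part of the instance.

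Section~\ref{sec:one} proves Theorem~\ref{thm:one} by a reduction to a tree, where dynamic programming takes care of exactness. That approach loses logarithmic factors. Section~\ref{sec:general} proves Theorem~\ref{thm:main} by keeping the LP and making its rounding exact. We cut the instance along small separators until a highly connected core remains. Inside the core we find a small \emph{absorber}: a set of facilities that can cancel every error the rounding may produce, and that no small cut can isolate. If the construction of the absorber fails, then the lists can be pruned or the core reduced so that a certain sumset halves. This can happen only logarithmically often.

Several ingredients are borrowed. The idea of reserving an absorber comes from extremal combinatorics~\cite{RRS}, and dissociated sets are a standard tool of additive combinatorics~\cite{TV}. The split into separable and highly connected instances follows the theory of tangles and unbreakable graphs~\cite{GMX,CLPPS}. Our rounding is a variant of the floating-variable method~\cite{BG,BF}, and one step of the absorber construction uses the convergence argument for the perceptron~\cite{Nov}.

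Theorem~\ref{thm:hard} is proved in Appendix~\ref{app:hard}. Appendix~\ref{app:lp} treats a question of Kim, Shin, and An~\cite{KSA} on the min-sum objective: whether parity-constrained facility location has a polynomial-time separable LP relaxation with constant integrality gap. Abbasi et al.~\cite{Abbasi} gave one for the case where all constraints are even. We give one for the general case.

\paragraph{Future directions.}
We have not obtained a polynomial running time in Theorem~\ref{thm:main}. We also do not know whether a single color admits a ratio independent of both $\Gamma$ and $n$. For the min-sum objective, tree embeddings give a logarithmic ratio under arbitrary size constraints, and our methods do not improve on it.

\section{Preliminaries}

\paragraph{Problem definition.}
We are given facilities $F$, clients $D$, a metric $c$ on $F\cup D$, and an integer $k$. Points may coincide; the usual center version has a facility at every client. Each client has a color in $\{1,\dots,q\}$. Each facility $i$ has an explicit list $A_i\subseteq\{0,\dots,|D|\}^q$ of \emph{options}.

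Under an assignment $\sigma:D\to F$, the \emph{load} $y_i\in\Z^q$ counts the clients of each color assigned to $i$. Facility $i$ is \emph{open} if $y_i\ne0$. The assignment is feasible if $y_i\in A_i$ for all $i$ and at most $k$ facilities are open. The objective is to minimize $\max_{j\in D}c(\sigma(j),j)$. We assume that a feasible assignment exists.

Let $L_t$ and $U_t$ be the smallest and largest $t$-th coordinates of a nonzero option, over all facilities. The \emph{spread} is $\Gamma:=\max_t U_t/L_t$. It is infinite if some $L_t$ is zero.

\paragraph{Notation.}
Let $n$ be the input size, and let $U:=(U_1,\dots,U_q)$. Inequalities between vectors are coordinatewise. For an option $a$, let $\hat a\in\Z^{q+1}$ be $a$ followed by 1 if $a\neq0$ and by 0 otherwise. We fix an optimal solution and denote its loads by $y^*_i$.

\paragraph{Guessing the optimum.}
Following Hochbaum and Shmoys~\cite{HS}, we try all values of the optimum $\tau$. Let $G$ be the bipartite graph on $F\cup D$ in which $i$ and $j$ are adjacent if $c(i,j)\le\tau$. For the correct $\tau$, a feasible assignment that sends each client at most $\rho$ steps in $G$ is a $\rho$-approximation.

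\paragraph{Additional definitions.}
For $\Delta\subseteq\Z^{q+1}$ with $0\in\Delta$, let $[s]\Delta$ be the set of sums of $s$ elements of $\Delta$, with repetition allowed. A \emph{signed sum} of a set is a linear combination of its elements with coefficients in $\{-1,0,1\}$. A set is \emph{dissociated} if its subset sums are distinct. If $x$ is not a signed sum of a dissociated set $\Lambda$, then $\Lambda\cup\{x\}$ is dissociated. Hence every element of $\Delta$ is a signed sum of any maximal dissociated subset of $\Delta$.

We use two known results.

\begin{lemma}[\cite{RShah}]\label{lem:tree}
Given a multigraph $H$ on at most $n$ vertices, one can compute in polynomial time a capacitated tree with leaf set $V(H)$ and the following property. For every $X\subseteq V(H)$, the minimum capacity of a tree cut separating $X$ from $V(H)\setminus X$ lies between $|\delta_H(X)|$ and $\alpha|\delta_H(X)|$, where $\alpha=O(\log^{3/2}n\log\log n)$.\footnote{The sparsest-cut subroutine in this construction is the only place where randomization enters this paper.}
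\end{lemma}

\begin{lemma}[\cite{Sek}]\label{lem:cube}
The vertices of a connected graph can be ordered, in polynomial time, so that consecutive vertices are at distance at most three.
\end{lemma}

\section{Polylogarithmic Approximation for the One-Color Case}\label{sec:one}

In this section $q=1$, and the spread is arbitrary.

\paragraph{Our algorithm.}
We first partition the facilities into groups by ball growing. Pick a facility in what remains of $G$. Let $F_j$ be the set of facilities within distance $2j$ of it in the remaining graph, and let $D_j$ be the set of their neighbors. Take the least $j$ with $|D_{j+1}|\le2|D_j|$; then $j\le\log_2n$. Make $g:=F_{j+1}$ a group and delete it. Also delete every client that has no neighbor left, and say that $g$ \emph{owns} these clients. Repeat until no facility remains.

Let $n_g$ be the number of clients owned by $g$. These include $D_j$, so $g$ has at most $2n_g$ neighbors in $G$. Define a multigraph $H$ on the groups as follows. For each group $g$ and each neighboring client that $g$ does not own, add an edge between $g$ and the owner of that client, and \emph{charge} the edge to $g$. At most $n_g$ edges are charged to $g$.

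For a set $X$ of groups, let $y(X)$ be the total load of its facilities and let $\nu(X):=\sum_{g\in X}n_g$. Apply Lemma~\ref{lem:tree} to $H$. Find options $y_i\in A_i$ with total $|D|$, at most $k$ of them nonzero, such that the following holds for every tree edge $e$. If $X_e$ is the set of leaves on one side of $e$, then
\begin{equation}\label{eq:tree}
|y(X_e)-\nu(X_e)|\le\text{the capacity of }e.
\end{equation}
This takes polynomial time by dynamic programming, where the state of a subtree is its total load and its number of open facilities. Finally, compute the best assignment with these loads by bipartite matching.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
In the optimal solution, every client served outside its owner uses its own edge of $H$. Hence $|y^*(X)-\nu(X)|\le|\delta_H(X)|$ for all $X$. Thus $y^*$ satisfies~\eqref{eq:tree}, and the dynamic program finds some $y$. By~\eqref{eq:tree}, the demands $y(g)-n_g$ can be routed in the tree. Therefore $y(X)-\nu(X)\le\alpha|\delta_H(X)|$ for all $X$.

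Fix $X$. Let $X_j$ be the set of groups within distance $j$ of $X$ in $H$, and let $t_j:=y(X)-\nu(X_j)$. For $j\ge1$, every edge leaving $X_j$ is charged to a group in $X_{j+1}\setminus X_{j-1}$. Consequently,
\[
t_{j+1}\le t_j\le y(X_j)-\nu(X_j)\le\alpha\,(t_{j-1}-t_{j+1}),
\]
which gives $t_{j+1}\le\frac{\alpha}{\alpha+1}t_{j-1}$. The $t_j$ are integers and $t_0\le n$, so $t_J\le0$ for some $J=O(\alpha\log n)$ that does not depend on $X$.

By Hall's theorem, every facility can be given its load using clients whose owners are within distance $J$ of its group. The loads add up to $|D|$, so all clients are assigned. A group together with its neighbors has diameter $O(\log n)$ in $G$. The ratio is therefore $O(\alpha\log^2n)=O(\log^4n)$.
\end{proof}

\section{General Case}\label{sec:general}

We now prove Theorem~\ref{thm:main}. Let $\ell$ be the least positive integer with
\begin{equation}\label{eq:ell}
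2^\ell>(2\ell n+1)^{q+1}.
\end{equation}
Then $\max\{q,\log_2n\}<\ell=O(q\log n)$. Set
\[
r:=4\lceil16q\Gamma\rceil,\qquad E:=15\ell^3,\qquad M_0:=4E\ell^3,\qquad M:=5M_0^2,\qquad K:=2\ell M.
\]
Here $M$ will bound the size of the absorber, and $K$ the size of a separator. We have not tried to optimize these values.

\subsection{Our algorithm}

\paragraph{Outline.}
We group the vertices of $G$ into \emph{hubs}, each with enough clients to relay $O(q)$ clusters to another hub. We then solve connected sets of hubs recursively. If a small separator breaks the set into pieces of at most half its size, we combine solutions of the pieces. Otherwise we separate a large core, recurse on the rest, and solve the core by LP rounding and absorption. Rounding errors are routed inside the core that caused them, so they do not accumulate over the recursion.

\paragraph{Hubs and plans.}
Choose a maximal set of vertices of $G$ with pairwise distances greater than $2r$, and call them \emph{seeds}. Attach every vertex to a nearest seed. The resulting classes are the hubs. Each hub has diameter at most $4r$ in $G$ and contains the ball of radius $r$ around its seed.

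In this section, $H$ is the graph in which two hubs are adjacent if an edge of $G$ joins them. Let $n_h\in\Z^q$ count the clients of hub $h$ by color. Let $b_h:=16qU$ if $h$ has a neighbor in $H$, and $b_h:=0$ otherwise. For a set $C$ of hubs, $F(C)$ denotes its facilities and $\partial C$ its neighbors outside $C$.

A \emph{plan} for $C$ consists of
\begin{itemize}\setlength{\itemsep}{0pt}
\item an option $y_i\in A_i$ for each $i\in F(C)$;
\item a \emph{shipment} $x_{gh}\in\R^q_{\ge0}$ for each ordered pair of equal or adjacent hubs, at least one of them in $C$;
\item a \emph{correction} $\xi_{gh}\in\R^q_{\ge0}$ for each ordered pair of hubs in $C$ at distance at most three in $H$.
\end{itemize}
For every $h\in C$, a plan must satisfy
\begin{equation}\label{eq:plan}
\sum_gx_{hg}=n_h,\qquad
\sum_g\xi_{hg}\le b_h\le x_{hh},\qquad
\sum_{i\in F(h)}y_i=\sum_gx_{gh}+\sum_g(\xi_{gh}-\xi_{hg}).
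\end{equation}
The \emph{signature} of a plan records the number of open facilities in $F(C)$ and, for each $g\in\partial C$, the two vectors $\sum_{h\in C}x_{gh}$ and $\sum_{h\in C}x_{hg}$. We only consider signatures with entries in $\{0,\dots,n\}$. A \emph{table} for $C$ stores at most one plan for each signature.

\paragraph{Tight sets.}
Fix a connected set $C$ of hubs. For $Y\subseteq C$, let $N(Y)$ be the set of neighbors of $Y$ in $C\setminus Y$, and let $\kappa(Y):=|N(Y)|$. The function $\kappa$ is submodular.

We call $Y$ \emph{large} if $H[Y]$ has a component with more than $|C|/2$ hubs. We call $Y$ \emph{tight} if it is large and every large proper subset $Y'$ has $\kappa(Y')>\kappa(Y)$. The set $C$ is tight. Every large set contains a tight set with no greater value of $\kappa$: take a minimal large subset among those that minimize $\kappa$. A tight set $B$ is connected and is the large component of $H[C]-N(B)$. Hence the tight sets with $\kappa\le K$ can be listed in time $n^{O(K)}$.

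\paragraph{States and labels.}
A \emph{state} consists of a tight set $B$ and a nonempty sublist $A'_i\subseteq A_i$ for each $i\in F(B)$. The initial state has $B=C$ and the full lists. The \emph{difference set} of a state is
\[
\Delta:=\{0\}\cup\{\hat a-\hat a'\mid i\in F(B),\ a,a'\in A'_i\}.
\]
It is symmetric about zero. By~\eqref{eq:ell}, every dissociated subset of $\Delta$ has fewer than $\ell$ elements.

To each state we attach the following data, making all choices lexicographically. Let $\Lambda$ be a maximal dissociated subset of $\Delta$, and define $\pi(v):=\sum_{\lambda\in\Lambda}v_\lambda\lambda$ for $v\in\Z^\Lambda$. Fix $a_i^0\in A'_i$. Give each option $a\in A'_i$ a \emph{label} $\eps_i(a)\in\{-1,0,1\}^\Lambda$ with
\[
\pi(\eps_i(a))=\hat a-\hat a_i^0.
\]
A \emph{short relation} is a vector $v\in\Z^\Lambda$ with $\pi(v)=0$ and $\|v\|_\infty\le5\ell$. Let $P$ be the orthogonal projection of $\R^\Lambda$ onto the subspace orthogonal to all short relations.

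There are two types of \emph{operations} on a state.
\begin{itemize}\setlength{\itemsep}{0pt}
\item (\emph{shrinking}) Replace $B$ by a tight set $B'\subseteq B$ with $\kappa(B')\le\kappa(B)+M$. Keep the lists of the facilities in $F(B')$.
\item (\emph{pruning}) Shrink as above, and choose $v\in\Z^\Lambda$ with $\|v\|_\infty\le2M$ and $\phi:=Pv\ne0$. In each remaining list, keep only the options $a$ with
\[
\phi\cdot\eps_i(a)\le\min_{a'\in A'_i}\phi\cdot\eps_i(a')+\frac{\|\phi\|_\infty}{4\ell}.
\]
Here $\Lambda$, $P$, and the labels are those of the state before the operation.
\end{itemize}

\paragraph{The recursion.}
To compute a table for $C$, we try every $S\subseteq C$ with $|S|\le K$. For each component of $H[C]-S$ with at most $|C|/2$ hubs, we compute a table recursively. If there is a large component $B$, we compute its table by the core procedure below.

We then combine one plan from each component with options for $F(S)$ and integral values for the remaining shipments. No corrections enter or leave $S$. The constraints~\eqref{eq:plan} at $S$, and the signature for $C$, depend on the components only through the sum of their signatures, viewed as vectors indexed by $S\cup\partial C$ together with a count. They depend on $F(S)$ only through the sums $\sum_{i\in F(h)}\hat y_i$. Dynamic programming therefore finds a plan for every signature that such a combination attains.

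We run this recursion on every component of $H$. From each final table we take a plan with the fewest open facilities. Lemma~\ref{lem:realize} turns the union of these plans into an assignment.

\paragraph{The core procedure.}
Given $B$, we try all combinations of
\begin{itemize}\setlength{\itemsep}{0pt}
\item a state with tight set $B$ that is reachable from the initial state in fewer than $\ell$ operations;
\item a signature for $B$;
\item a set $X\subseteq F(B)$ with $|X|\le M$, and a provisional option for each facility in $X$;
\item a vector $w\in\{-n,\dots,n\}^\Lambda$.
\end{itemize}
For each combination we perform three steps.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Solve an LP whose variables are the shipments and a probability distribution $z_i$ on $A'_i$ for each $i\in F(B)\setminus X$. Impose~\eqref{eq:plan} with $\xi=0$, using the provisional options on $X$ and the means $\bar z_i$ elsewhere. Require the shipments to agree with the signature, and require
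$\sum_{i\notin X}\sum_az_i(a)\eps_i(a)=w$. If the LP is infeasible, discard the combination.
\item Order the hubs of $B$ by Lemma~\ref{lem:cube}, and order $F(B)\setminus X$ hub by hub. Round the distributions by Lemma~\ref{lem:round} below.
\item Try all options for the facilities in $X$. For each choice, test by linear programming whether the resulting $y$ extends to a plan with the given signature. If so, store the plan.
\end{enumerate}

\subsection{Analysis of plans and rounding}

\begin{lemma}\label{lem:opt}
Let $x^*_{gh}$ count the clients of $g$ that the optimal solution assigns to facilities of $h$. Then $y^*$, $x^*$, and $\xi=0$ form a plan for every set of hubs.
\end{lemma}
\begin{proof}
Only $x^*_{hh}\ge b_h$ needs an argument, and only when $h$ has a neighbor. In that case another seed lies in the same component of $G$, so a shortest path of length $r$ starts at the seed of $h$. This path contains $r/4$ clients that are pairwise at distance at least four and are within distance $r-3$ of the seed. They belong to distinct optimal clusters. Each of these clusters, including its facility, lies within distance $r$ of the seed and hence inside $h$. So $h$ keeps at least $16q\Gamma L_t\ge16qU_t$ clients of color $t$.
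\end{proof}

We call the signature of this plan the \emph{optimal signature} of the set.

\begin{lemma}\label{lem:realize}
Given a plan for all hubs, one can find in polynomial time an assignment with the same loads that sends each client at most $20r+4$ steps in $G$.
\end{lemma}
\begin{proof}
Move the clients fractionally according to $x$. Hub $h$ now holds at least $x_{hh}\ge\sum_g\xi_{hg}$, so all corrections can be carried out simultaneously. Afterwards every hub holds the total load of its facilities. Each client has moved at most four steps in $H$, and so is within distance $5\cdot4r+4$ in $G$ of the facilities in its final hub. The integrality of bipartite matching, applied to each color, gives an integral assignment.
\end{proof}

The next lemma keeps the load error of every prefix independent of $n$, while also controlling the labels.

\begin{lemma}\label{lem:round}
Let $z_1,\dots,z_m$ be distributions on the lists of $m$ facilities of a state. One can choose options $y_i\in A'_i$ in polynomial time so that
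\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] $-3qU\le\sum_{i\le p}(y_i-\bar z_i)\le3qU$ for every $p\le m$, and
\item[(ii)] $\bigl\|\sum_i\eps_i(y_i)-\sum_i\sum_az_i(a)\eps_i(a)\bigr\|_\infty\le2\ell^3$.
\end{enumerate}
\end{lemma}
\noindent The proof appears in Section~\ref{sec:deferred}.

\subsection{Constructing the absorber}

Throughout this subsection we assume that $C$ is \emph{unbreakable}: for every $S\subseteq C$ with $|S|\le K$, the graph $H[C]-S$ has a large component. We will use the following fact several times. If $Y$ is large and $N(Y)\subseteq S$, then the large component of $H[C]-S$ is contained in $Y$. Indeed, it meets $Y$, is connected, and avoids $N(Y)$.

Let $B_0$ be tight with $\kappa(B_0)\le(\ell-1)M$. We will select at most $M$ facilities, one after another. To \emph{pick} the $j$-th facility, we choose any facility in $F(B_{j-1})$, say in hub $h_j$. We then let $B_j$ be a tight subset of $B_{j-1}\setminus\{h_j\}$ with $\kappa(B_j)\le\kappa(B_{j-1})+1$. Such a set exists inside the large component of $H[C]-N(B_{j-1})-h_j$. The hubs $h_j$ are distinct.

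However the facilities are chosen, their hubs are well connected to each other.

\begin{lemma}\label{lem:link}
Suppose that $m\le M$ facilities are picked. Consider real demands at $h_1,\dots,h_m$ that sum to zero and have absolute value at most $u$. They can be routed in $H[B_0]$ so that at most $u$ units leave each hub.
\end{lemma}
\begin{proof}
Let $Z\subseteq B_0$ with $|Z|\le m$, and let $Y\subseteq B_0$ be the large component of $H[C]-N(B_0)-Z$. We first show that at most $|Z|$ of the hubs $h_j$ lie outside $Y$.

Put $Y_j:=Y\cap B_j$. Let $\chi_j$ be 1 if $h_j\notin Y$ and 0 otherwise. The set $Y_{j-1}\cup B_j$ is a large subset of $B_{j-1}$, and it is a proper subset if $\chi_j=1$. Tightness gives $\kappa(Y_{j-1}\cup B_j)\ge\kappa(B_{j-1})+\chi_j$. Applying submodularity to $Y_{j-1}$ and $B_j$, we obtain
\[
\kappa(Y_j)-\kappa(B_j)\le\kappa(Y_{j-1})-\kappa(B_{j-1})-\chi_j.
\]
At the start, $\kappa(Y_0)-\kappa(B_0)\le|Z|$. Since $\kappa(Y)+\kappa(B_m)\le2\ell M=K$, the graph $H[C]-N(Y)-N(B_m)$ has a large component, and it lies in $Y_m$. So $Y_m$ is large and $\kappa(Y_m)-\kappa(B_m)\ge0$. It follows that $\sum_j\chi_j\le|Z|$.

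Now give each hub capacity $u$. Attach a source and a sink by arcs whose capacities are the supplies and the demands. A cut consists of a set $Z$ of hubs and some of these arcs. If $|Z|\ge m$, its capacity is at least the total supply. Otherwise, take $Y$ as above. As $Y$ is connected and avoids $Z$, the cut contains all source arcs into $Y$ or all sink arcs out of $Y$. The supplies outside $Y$ total at most $|Z|u$, and so do the demands. In both cases the capacity of the cut is at least the total supply. The max-flow min-cut theorem completes the proof.
\end{proof}

We now come to the main lemma.

\begin{lemma}[Absorption]\label{lem:absorb}
There are a state $(B,(A'_i))$, reachable in fewer than $\ell$ operations and with $y^*_i\in A'_i$ for all $i\in F(B)$, and a set $X$ of at most $M$ facilities picked starting from $B_0=B$, such that the following holds. Whenever options $y_i\in A'_i$ for $i\in F(B)\setminus X$ satisfy
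\begin{equation}\label{eq:close}
\Bigl\|\sum_{i\in F(B)\setminus X}\bigl(\eps_i(y_i)-\eps_i(y^*_i)\bigr)\Bigr\|_\infty\le2\ell^3,
\end{equation}
they can be extended to $X$ so that $\sum_{i\in F(B)}\hat y_i=\sum_{i\in F(B)}\hat y^*_i$.
\end{lemma}
\begin{proof}
\emph{Step 1: Choosing the state.}
Call an operation \emph{safe} if each remaining list still contains $y^*_i$. Call it \emph{productive} if it is safe and the difference sets $\Delta$ before and $\Delta'$ after satisfy $\Delta\not\subseteq[2\ell]\Delta'$.

There cannot be $\ell$ productive operations in a row. Suppose there were, with difference sets $\Delta_0\supseteq\dots\supseteq\Delta_\ell$. For $s<\ell$, take $x\in\Delta_s\setminus[2\ell]\Delta_{s+1}$. By symmetry of $\Delta_{s+1}$, the set $[\ell-s-1]\Delta_{s+1}$ is disjoint from its translate by $x$. Both are contained in $[\ell-s]\Delta_s$. Hence
\[
\bigl|[\ell-s]\Delta_s\bigr|\ge2\,\bigl|[\ell-s-1]\Delta_{s+1}\bigr|.
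\]
This gives $|[\ell]\Delta_0|\ge2^\ell$. But $[\ell]\Delta_0\subseteq\{-\ell n,\dots,\ell n\}^{q+1}$, contradicting~\eqref{eq:ell}.

Starting from the initial state, apply productive operations until none is available. From now on $B$, $\Delta$, $\Lambda$, $P$, and the labels refer to the resulting state. Note that $\kappa(B)\le(\ell-1)M$. We claim that this state has two properties.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] If a shrinking operation gives the difference set $\Delta'$, then $\Lambda\subseteq[2\ell]\Delta'$.
\item[(b)] No pruning operation is safe.
\end{enumerate}
Property (a) holds because shrinking is always safe. For (b), suppose that pruning with $\phi$ is safe, and choose $\lambda\in\Lambda$ with $|\phi_\lambda|=\|\phi\|_\infty$. The operation is not productive, so $\lambda=\sum_s(\hat a_s-\hat a'_s)$ with at most $2\ell$ terms, where $a_s$ and $a'_s$ are surviving options of some facility $i_s$. If $e_\lambda$ is the unit vector of $\lambda$, then
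\[
e_\lambda-\sum_s\bigl(\eps_{i_s}(a_s)-\eps_{i_s}(a'_s)\bigr)
\]
is in the kernel of $\pi$ and has entries of absolute value at most $4\ell+1$. It is thus a short relation, and is orthogonal to $\phi$. The pruning rule now gives $\|\phi\|_\infty\le2\ell\cdot\|\phi\|_\infty/(4\ell)$, a contradiction.

\medskip\noindent\emph{Step 2: Building switches.}
We pick facilities in \emph{batches}. A batch starts empty. Suppose that the current tight set contains a facility with options $a,a'\in A'_i$ such that $\hat a-\hat a'$ is not a signed sum of the differences recorded in this batch. Then we pick that facility and record $\hat a-\hat a'$. The batch ends when there is no such facility. Its recorded differences are dissociated, so it has fewer than $\ell$ facilities.

Pick $4E\ell|\Lambda|$ batches in succession. They contain at most $M_0$ facilities. Let $\Delta'$ be the difference set of the tight set that remains. Every element of $\Delta'$ is a signed sum of the recorded differences of \emph{each} batch. It is therefore the difference between the totals $\sum\hat y_i$ of two settings of that batch.

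By (a), each $\lambda\in\Lambda$ is a sum of $2\ell$ elements of $\Delta'$. So any $2\ell$ batches form a \emph{switch} for $\lambda$: they have two settings, off and on, such that turning the switch on increases the total by exactly $\lambda$. Divide the batches into $2E$ switches for each $\lambda$, and turn $E$ of these on. Starting from this \emph{neutral} setting, we can change the total by $\pi(u)$ for any $u\in\Z^\Lambda$ with $\|u\|_\infty\le E$.

\medskip\noindent\emph{Step 3: Compensating for the neutral setting.}
The neutral setting may be far from $y^*$, so we pick more facilities to make up for it. Let
\[
v:=\sum_{i\text{ picked}}\bigl(\eps_i(y_i)-\eps_i(y^*_i)\bigr),
\]
where $y_i$ is the current option of $i$. The norm $\|v\|_\infty$ is at most twice the number of picked facilities. Initially $\|Pv\|_2^2\le4M_0^2\ell$.

Suppose that $\phi:=Pv$ has $\|\phi\|_\infty>10\ell^2$ and that fewer than $M$ facilities have been picked. Then the current tight set and $v$ define a pruning operation, which is unsafe by (b). So the current tight set contains a facility $i$ with an option $a\in A'_i$ such that $u:=\eps_i(a)-\eps_i(y^*_i)$ satisfies
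\[
\phi\cdot u<-\frac{\|\phi\|_\infty}{4\ell}<-\frac{5\ell}{2}.
\]
Pick $i$ and give it the option $a$. Since $\|u\|_2^2\le4\ell$,
\[
\|P(v+u)\|_2^2=\|Pv\|_2^2+2\phi\cdot u+\|Pu\|_2^2<\|Pv\|_2^2-\ell.
\]
This can be repeated at most $4M_0^2$ times, and $M_0+4M_0^2<M$. We therefore reach $\|Pv\|_\infty\le10\ell^2$. Let $X$ be the set of all picked facilities.

The vector $v-Pv$ is a real combination of fewer than $\ell$ short relations. Round its coefficients to the nearest integers, and subtract the resulting combination from $v$. This gives $v'\in\Z^\Lambda$ with
\[
\pi(v')=\pi(v)\qquad\text{and}\qquad\|v'\|_\infty\le10\ell^2+\tfrac52\ell^2\le13\ell^2.
\]

\medskip\noindent\emph{Step 4: Absorbing.}
Let $e$ be the vector inside the norm in~\eqref{eq:close}. With the current options on $X$,
\[
\sum_{i\in F(B)}(\hat y_i-\hat y^*_i)=\pi(e+v)=\pi(e+v').
\]
Since $\|e+v'\|_\infty\le2\ell^3+13\ell^2\le E$, the switches can cancel this difference exactly.
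\end{proof}

\begin{lemma}\label{lem:core}
For the set $B$ of Lemma~\ref{lem:absorb}, the core procedure finds a plan with the optimal signature.
\end{lemma}
\begin{proof}
Consider the combination that consists of the state and the set $X$ of Lemma~\ref{lem:absorb}, the optimal signature, the provisional options $y^*_i$, and $w=\sum_{i\in F(B)\setminus X}\eps_i(y^*_i)$. By Lemma~\ref{lem:opt}, the LP is feasible. Let $(x,z)$ be the solution found.

By Lemma~\ref{lem:round}(ii), the rounded options satisfy~\eqref{eq:close}. Hence one of the choices in the third step gives $\sum\hat y_i=\sum\hat y^*_i$ over $F(B)$. In particular, the number of open facilities agrees with the signature. We keep the shipments $x$ and construct the corrections, one color $t$ at a time.

Let $e_h$ be the change in the color-$t$ load of hub $h$ caused by the rounding, and let $e'_h$ be the change caused by resetting $X$. We need a flow with net inflow $e_h+e'_h$ at every $h\in B$. Summing~\eqref{eq:plan} over $B$ shows that the signature determines the total load. Thus the LP solution, $y^*$, and $y$ have the same total load, and
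\[
\theta:=\sum_he_h=-\sum_he'_h.
\]
By Lemma~\ref{lem:round}(i), $|\theta|\le3qU_t$. If $X$ is nonempty, subtract $\theta$ from $e_{h_1}$ and add it to $e'_{h_1}$. If $X$ is empty, then $\theta=0$. Now both $e$ and $e'$ sum to zero.

In the order of the hubs, all prefix sums of $e$ have absolute value at most $6qU_t$. So $e$ can be routed between consecutive hubs, which are at distance at most three, with outflow at most $12qU_t$ at each hub. The vector $e'$ is supported on the hubs of $X$. Each of them contains one picked facility, so the entries of $e'$ have absolute value at most $(3q+1)U_t\le4qU_t$. By Lemma~\ref{lem:link}, $e'$ can be routed inside $B$ with outflow at most $4qU_t$. The total outflow is at most $16qU_t$. An unbreakable connected set has more than one hub, so $b_h=16qU$ on $B$, and~\eqref{eq:plan} holds.
\end{proof}

\subsection{Approximation ratio and running time}

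\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $|C|$ that the table for $C$ contains a plan with the optimal signature. If $C$ is not unbreakable, take a set $S$ with $|S|\le K$ that leaves no large component. This covers $|C|=1$. If $C$ is unbreakable, take $S=N(B)$ for the set $B$ of Lemma~\ref{lem:absorb}.

In either case, induction and Lemma~\ref{lem:core} show that every component of $H[C]-S$ has a stored plan with its optimal signature. Combine these plans with the options $y^*$ on $F(S)$ and the remaining shipments of $x^*$. The result is a plan for $C$ with the optimal signature.

The final plan therefore opens at most $k$ facilities. By Lemma~\ref{lem:realize}, the approximation ratio is $20r+4=O(q\Gamma)$.

The recursion has depth $O(\log n)$, and each call makes $n^{O(K)}$ recursive calls. Each level adds at most $K$ hubs to the boundary, so $|\partial C|=O(K\log n)$ throughout. Every signature, dynamic programming state, and enumerated combination is described by $\ell^{O(1)}$ bits. Labels and short relations can be found by exhaustive search. The total running time is thus $n^{\ell^{O(1)}}=n^{(q\log n)^{O(1)}}$.
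\end{proof}

\subsection{Deferred proof}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Call a facility \emph{fractional} if its distribution has at least two options in its support. We maintain a partition of $\{1,\dots,m\}$ into intervals, starting with a single interval. An interval is \emph{live} if it has at least $q+1$ fractional facilities. The first $q+1$ of them are then \emph{active}.

Each fractional facility has at least one degree of freedom within its support. Hence every live interval has a nonzero direction that changes only the distributions of its active facilities, stays within their supports, and preserves the sum of their means.

Let $d:=|\Lambda|<\ell$. In the first phase we repeat the following while some interval is live.
\begin{itemize}\setlength{\itemsep}{0pt}
\item If more than $d$ intervals are live, some nonzero combination of their directions preserves the expected total label. Move along it until a probability becomes zero.
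\item Otherwise, split every live interval into two, dividing its fractional facilities as evenly as possible.
\end{itemize}
Supports never grow, so there are polynomially many moves. There are at most $\lceil\log_2n\rceil\le\ell$ rounds of splitting, and each adds at most $d$ intervals. The phase therefore ends with at most $1+d\ell\le\ell^2$ intervals and at most $q\ell^2\le\ell^3$ fractional facilities. The expected total label is unchanged.

Fix $p$. The sum of the means over $\{1,\dots,p\}$ does not change until some interval $I$ has an active facility at or before $p$ and another after $p$. At that moment, $I$ has at most $q$ fractional facilities at or before $p$. Moves in intervals outside $I$ never change the sum. All later changes to the sum are thus due to these $q$ facilities, and the total change is between $-qU$ and $qU$.

In the second phase, we merge all intervals into one and make the same moves, now ignoring the labels and never splitting. This ends with at most $q$ fractional facilities, which we round arbitrarily. The moves change each prefix sum by at most $qU$, by the argument above, and so does the last rounding. This proves (i). At most $\ell^3$ facilities change after the first phase, and each changes a coordinate of the expected total label by at most two. This proves (ii).
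\end{proof}

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem{Abbasi} F.~Abbasi, M.~B\"ohm, J.~Byrka, M.~Mohammadi, and Y.~Shin. Servicing matched client pairs with facilities. arXiv:2602.19680, 2026.
\bibitem{AS} S.~Ahmadian and C.~Swamy. Approximation algorithms for clustering problems with lower bounds and outliers. In \emph{ICALP}, 2016.
\bibitem{An} H.-C.~An, A.~Bhaskara, C.~Chekuri, S.~Gupta, V.~Madan, and O.~Svensson. Centrality of trees for capacitated $k$-center. \emph{Math.\ Program.}, 154, 2015.
\bibitem{BG} I.~B\'ar\'any and V.~S.~Grinberg. On some combinatorial questions in finite-dimensional spaces. \emph{Linear Algebra Appl.}, 41, 1981.
\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl.\ Math.}, 3, 1981.
\bibitem{Bera} S.~K.~Bera, D.~Chakrabarty, N.~J.~Flores, and M.~Negahbani. Fair algorithms for clustering. In \emph{NeurIPS}, 2019.
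\bibitem{Bercea} I.~O.~Bercea, M.~Gro\ss, S.~Khuller, A.~Kumar, C.~R\"osner, D.~R.~Schmidt, and M.~Schmidt. On the cost of essentially fair clusterings. In \emph{APPROX}, 2019.
\bibitem{CKLV} F.~Chierichetti, R.~Kumar, S.~Lattanzi, and S.~Vassilvitskii. Fair clustering through fairlets. In \emph{NeurIPS}, 2017.
\bibitem{CHK} M.~Cygan, M.~Hajiaghayi, and S.~Khuller. LP rounding for $k$-centers with non-uniform hard capacities. In \emph{FOCS}, 2012.
\bibitem{CLPPS} M.~Cygan, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. Minimum bisection is fixed-parameter tractable. In \emph{STOC}, 2014.
\bibitem{DHHL} H.~Ding, L.~Hu, L.~Huang, and J.~Li. Capacitated center problems with two-sided bounds and outliers. In \emph{WADS}, 2017.
\bibitem{EJ} J.~Edmonds and E.~L.~Johnson. Matching, Euler tours and the Chinese postman. \emph{Math.\ Program.}, 5, 1973.
\bibitem{EW} F.~Eisenbrand and R.~Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. In \emph{SODA}, 2018.
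\bibitem{Gon} T.~F.~Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoret.\ Comput.\ Sci.}, 38, 1985.
\bibitem{GJ} D.~Goyal and R.~Jaiswal. Tight FPT approximation for constrained $k$-center and $k$-supplier. arXiv:2110.14242, 2021.
\bibitem{HS} D.~S.~Hochbaum and D.~B.~Shmoys. A best possible heuristic for the $k$-center problem. \emph{Math.\ Oper.\ Res.}, 10, 1985.
\bibitem{JMS} K.~Jain, M.~Mahdian, E.~Markakis, A.~Saberi, and V.~V.~Vazirani. Greedy facility location algorithms analyzed using dual fitting with factor-revealing LP. \emph{J.\ ACM}, 50, 2003.
\bibitem{KSA} K.~Kim, Y.~Shin, and H.-C.~An. Constant-factor approximation algorithms for parity-constrained facility location problems. arXiv:1907.03129, 2019; ISAAC, 2020.
\bibitem{Nov} A.~B.~J.~Novikoff. On convergence proofs on perceptrons. In \emph{Symposium on the Mathematical Theory of Automata}, 1962.
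\bibitem{PR} M.~W.~Padberg and M.~R.~Rao. Odd minimum cut-sets and $b$-matchings. \emph{Math.\ Oper.\ Res.}, 7, 1982.
\bibitem{RShah} H.~R\"acke and C.~Shah. Improved guarantees for tree cut sparsifiers. In \emph{ESA}, 2014.
\bibitem{GMX} N.~Robertson and P.~D.~Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J.\ Combin.\ Theory Ser.\ B}, 52, 1991.
\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin.\ Probab.\ Comput.}, 15, 2006.
\bibitem{RS} C.~R\"osner and M.~Schmidt. Privacy preserving clustering with constraints. In \emph{ICALP}, 2018.
\bibitem{Sek} M.~Sekanina. On an ordering of the set of vertices of a connected graph. \emph{Publ.\ Fac.\ Sci.\ Univ.\ Brno}, 412, 1960.
\bibitem{TV} T.~Tao and V.~H.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.
\end{thebibliography}

\appendix

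\section{Hardness for Two Colors}\label{app:hard}

We reduce from exact cover by 3-sets, restricted to instances in which every element lies in exactly three triples. This problem is NP-complete~\cite{Gon}. Let $W:=\Gamma/6$. We write loads as pairs (red, blue).

\paragraph{Construction.}
The metric is the shortest-path metric of a graph of \emph{sites}, with distances truncated at $W$. Each site has one facility and some clients. Every list contains the zero option, and $k=|F|$.

For each triple and each of its elements, create a site called a \emph{junction}, with clients $(4W,4W)$. Give the three junctions of each triple the weights $1$, $1$, and $-2$. A junction of weight $\omega$ has two nonzero options:
\[
\text{off}=(4W,\,3W),\qquad\text{on}=(4W+\omega W,\,6W).
\]

A \emph{red wire} is a path with $W$ internal sites, each of which has clients $(4W,1)$ and the single nonzero option $(4W,1)$. A \emph{blue wire} is the same with the colors exchanged. Join the three junctions of each triple into a path by two red wires, and call this path a \emph{row}. Join the three junctions of each element into a path by two blue wires, and call this path a \emph{column}. The spread is $6W=\Gamma$.

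\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that an exact cover exists. Turn on the junctions of its triples, turn off the other junctions, and open all wire facilities. In every row, the red load equals the number of red clients. In every column, the same holds for blue. The surpluses of this color total at most $2W$ in each row or column. They can be routed along the path with each site passing at most $2W$ of its own clients to its neighbors. The resulting radius is 1.

Conversely, consider a feasible assignment of radius $\rho<W/6$. At most six blue wires touch a row. So at most $6\rho$ sites outside the row are within distance $\rho$ of it. Each of them has one red client and red load at most one. The red load of the row therefore differs from its number of red clients by less than $W$. This difference equals
\[
W\cdot(\text{total weight of its on junctions})-4W\cdot(\text{number of its closed facilities}),
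\]
so it is zero. The total weight is at most two. Hence no facility of the row is closed, and its junctions are all on or all off.

The same argument applies to the blue load of a column. If the column has $p$ on junctions and $p'$ closed wire facilities, then $3p-3-4p'=0$. Since $0\le p\le3$, this forces $p=1$. The triples whose junctions are on thus form an exact cover. So an algorithm with ratio less than $W/6=\Gamma/36$ decides whether an exact cover exists.
\end{proof}

The construction has $O(W^2)$ points per triple, and $W$ may be any polynomial in the number of triples. With two colors and unbounded spread, it is therefore NP-hard to achieve the ratio $|F\cup D|^{1/2-\eta}$ for any fixed $\eta>0$.

\section{An LP Relaxation for Parity-Constrained Facility Location}\label{app:lp}

This appendix is independent of the rest of the paper.

\paragraph{Problem definition.}
In the $O$-facility location problem~\cite{KSA}, each facility has an opening cost $f(i)\geq0$. An open facility must serve an odd number of clients if it belongs to $O\subseteq F$, and an even number otherwise. We minimize the opening costs plus the assignment distances.

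\paragraph{The relaxation.}
Form a graph on $F\cup D\cup\{z\}$ with an edge $ij$ for each $i\in F$ and $j\in D$, and an edge $zi$ for each $i\in O$. Write $u_{ij}:=x_{ij}$ and $u_{zi}:=y_i$. We minimize $\sum_if(i)y_i+\sum_{i,j}c(i,j)x_{ij}$ subject to $\sum_ix_{ij}=1$, $0\le x_{ij}\le y_i\le1$, and
\begin{equation}\label{eq:odd}
u(\delta(Y)\setminus R)+\sum_{e\in R}(1-u_e)\ge1
\qquad\text{for }Y\subseteq F\cup D,\ R\subseteq\delta(Y)\text{ with }|Y\cap D|+|R|\text{ odd}.
\end{equation}
In a feasible integral solution, clients have odd degree under $u$ and facilities have even degree. Hence~\eqref{eq:odd} is valid. These inequalities can be separated by a minimum odd cut computation~\cite{PR}.

\begin{theorem}
This relaxation has integrality gap less than 13.
\end{theorem}

We use the correction step of Kim, Shin, and An. Let $(S,\sigma)$ be any solution that ignores the parity constraints, with $n_i:=|\sigma^{-1}(i)|\ge1$ for $i\in S$. Their auxiliary graph on $F\cup\{z\}$ has an edge $ii'$ of cost $c(i,i')$ for every two facilities, and an edge $zi$ of cost $f(i)$ for each $i\in O\setminus S$. For each $i\in O\cap S$ it has an edge $zi$ of cost
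\[
\gamma_i:=\min\Bigl\{\min_{i'\in S\setminus\{i\}}n_ic(i,i'),\ \min_{i'\notin O\cup S}\bigl(n_ic(i,i')+f(i')\bigr)\Bigr\},
\]
provided this is finite. Let $T$ consist of the facilities of $S$ with the wrong parity, together with $z$ if their number is odd. It is shown in~\cite[Section~4]{KSA} that $(S,\sigma)$ can be made feasible at an extra cost no greater than that of a minimum $T$-join in this graph.

\begin{proof}
Let $(x,y)$ be an optimal LP solution, of value $\mathsf{LP}$. Choose $(S,\sigma)$ of cost at most $1.61\,\mathsf{LP}$~\cite{JMS}, and let $c(\sigma)$ be its assignment cost. For $i\in S$ and $i'\in F$, put
\[
s_{ii'}:=\frac1{n_i}\sum_{j\in\sigma^{-1}(i)}x_{i'j}\le y_{i'}.
\]
For $i'\notin S$, let $\mu(i')$ be a nearest facility of $S$. For $i\in O\cap S$, define
\[
Q_i:=\{i'\in O\setminus S\mid\mu(i')=i\},\qquad p_i:=\sum_{i'\notin Q_i\cup\{i\}}s_{ii'}.
\]
In the auxiliary graph, add weight $2n_is_{ii'}$ to the edge $ii'$ for all $i\in S$ and $i'\ne i$. Give the edge $zi$ weight $2y_i$ if $i\in O\setminus S$, and weight $p_i$ if $i\in O\cap S$.

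We first bound the cost of these weights. Let $i\in O\cap S$ and $i'\notin Q_i\cup\{i\}$. If $i'\in S$ or $\mu(i')\ne i$, then $\gamma_i\le2n_ic(i,i')$. Otherwise $i'\notin O\cup S$ and $\gamma_i\le n_ic(i,i')+f(i')$. For each $i'$, this second case occurs for at most one $i$. In particular, $\gamma_i$ is finite whenever $p_i>0$. By the triangle inequality,
\[
\sum_{i,i'}n_is_{ii'}c(i,i')\le c(\sigma)+\sum_{i,j}c(i,j)x_{ij}.
\]
The weights therefore cost at most four times the right-hand side, plus $2\sum_if(i)y_i$. This is at most $4c(\sigma)+4\,\mathsf{LP}$.

Next, let $V\subseteq F$ contain an odd number of vertices of $T$. Let $a$ be the sum of $n_is_{ii'}$ over the pairs with exactly one member in $V$, and let $b:=\sum_{i\in(V\cap O)\setminus S}y_i$. Apply~\eqref{eq:odd} with $Y=V\cup\sigma^{-1}(V)$ and $R=\{zi\mid i\in V\cap O\cap S\}$. This gives
\[
a+b+\sum_{i\in V\cap O\cap S}(1-y_i)\ge1.
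\]
We have $1-y_i\le1-s_{ii}=p_i+\sum_{i'\in Q_i}s_{ii'}$. The sets $Q_i$ are disjoint, so the terms with $i'\in V$ total at most $b$. The terms with $i'\notin V$ total at most $a$. Hence $2a+2b+\sum_{i\in V\cap O\cap S}p_i\ge1$.

Every $T$-odd cut thus has weight at least one. By the theorem of Edmonds and Johnson~\cite{EJ}, a minimum $T$-join costs no more than the weights do. The corrected solution costs at most $(5\cdot1.61+4)\,\mathsf{LP}=12.05\,\mathsf{LP}$.
\end{proof}

\end{document}
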